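\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\begin{frontmatter}

\title{The class of Polish spaces that condense onto a compactum is $\bS^1_2$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banach's Problem 1 in the Scottish Book asks which metric spaces admit a condensation (a continuous bijection) onto a compact metric space. We prove that the Polish spaces with this property form a $\bS^1_2$-complete class. This is already so for one-dimensional spaces that are the union of a compact set and a locally compact set. Hence, for $\sigma$-compact spaces, neither Banach's Problem nor Alexandroff's Problem has an answer of lower descriptive complexity than the definition.

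For projective spaces that are not $\sigma$-compact we give a complete answer under Projective Determinacy. Such a space condenses onto a compact space if and only if it belongs to none of the classes $\bS^1_n\setminus\bP^1_n$, and then it condenses onto the Hilbert cube.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The Scottish Book opens with a question of Banach from 1935: {\it which metric spaces can be condensed, that is, mapped by a continuous bijection, onto a compactum (a compact metric space)?} Alexandroff asked the same about Hausdorff spaces and compact Hausdorff images. For separable metric spaces the two questions coincide. Their history is described in \cite{bop}.

Answers are known in several classes. Parhomenko \cite{par} showed that every locally compact space condenses onto a compact one. Kat\v{e}tov \cite{kat} showed that a countable regular space does so exactly when it is scattered. Pytkeev \cite{pyt} condensed every separable absolute Borel space that is not $\sigma$-compact onto the Hilbert cube. Michalewski \cite{mic} did the same for $\bP^1_1$-complete and $\bP^1_2$-complete sets, with generalizations to higher classes under Projective Determinacy (PD). Osipov and Pytkeev \cite{op} did it for all metric spaces of weight $\mathfrak c$. For weights strictly between $\aleph_1$ and $\mathfrak c$ the answer depends on set theory, even for Banach spaces \cite{os}.

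Among Polish spaces, these results leave open the $\sigma$-compact case. One might hope for a criterion that contains the theorems of Parhomenko and Kat\v{e}tov. Our main result, proved in ZFC, shows that the problem reaches the highest possible complexity one step beyond local compactness.

\begin{theorem}\label{main}
There are a one-dimensional space $Z\subseteq\mathbb R^3$, which is the union of a compact set and a locally compact set, and pairwise disjoint open subsets $J_n$ of $Z$, each homeomorphic to $\mathbb R$, such that
$$\Big\{S\subseteq\omega:\ Z\setminus\bigcup_{n\in S}J_n\ \text{condenses onto a compactum}\Big\}$$
is $\bS^1_2$-complete. The class of all Polish spaces that condense onto a compactum is also $\bS^1_2$-complete.
\end{theorem}

Thus no $\bP^1_2$ condition characterizes these spaces. This excludes all analytic criteria. It also excludes all coanalytic ones, such as the vanishing of a transfinitely iterated Borel derivative.

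For the remaining projective spaces there is a simple answer.

\begin{theorem}[PD]\label{proj}
For a projective separable metric space $X$ that is not $\sigma$-compact, the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ condenses onto the Hilbert cube;
\item[(b)] $X$ condenses onto a compactum;
\item[(c)] there is a Borel measurable bijection of $X$ onto $\mathbb R$;
\item[(d)] there is no $n\geq1$ with $X\in\bS^1_n\setminus\bP^1_n$.
\end{enumerate}
\end{theorem}

The Borel case is Pytkeev's theorem, which we use, and the case of $\bP^1_n$-complete sets goes back to \cite{mic}. The method also gives a criterion that needs neither determinacy nor separability.

\begin{theorem}\label{stable}
Let $X$ be a nonempty metric space, some closed subspace of which condenses onto $X\times\omega^\omega$. Then (a), (b) and (c) are equivalent for $X$.
\end{theorem}

Theorems \ref{proj} and \ref{stable} rest on an idea from \cite{pyt,op}: each member of a discrete family of closed sets covers the points missed at the preceding step. The proof of Theorem \ref{main} is of a different kind. It uses the limit sets of rays in a compactum to encode a real parameter and a well-founded tree.

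\section{Main definitions and notation}

We write $C=2^\omega$, $\cN=\omega^\omega$ and $Q=[0,1]^\omega$. A {\it continuum} is a nonempty connected compactum. A compact Hausdorff continuous image of a separable metric space has a countable network, so it is a compactum. We use three classical facts about continua.
\begin{enumerate}
\item[(C1)] The intersection of a chain of continua is a continuum.
\item[(C2)] (Sierpi\'nski; \cite[6.1.27]{eng}) If a continuum is the union of countably many disjoint closed sets, then only one of them is nonempty.
\item[(C3)] (\cite[5.5]{nad}) If $K$ is a proper subcontinuum of a continuum $M$, then every neighborhood of $K$ in $M$ contains a continuum that properly contains $K$.
\end{enumerate}

A separable metric space belongs to a projective class if some (equivalently, every) copy of it in $Q$ does. Polish spaces are coded by the standard Borel space $F(\ell_2)$ of closed subsets of $\ell_2$. A $\bS^1_2$ set is {\it $\bS^1_2$-complete} if every $\bS^1_2$ subset of $C$ is its preimage under a Borel map.

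Let $\Omega=\bigcup_n(2^n\times\omega^n)$. Its elements are called {\it nodes}. For a node $v=(s,s')$ put $[v]=\{y\in C: y \text{ extends } s\}$. A {\it tree} is a subset $T$ of $\Omega$ closed under initial segments. For $y\in C$ put $T(y)=\{v\in T:y\in[v]\}$, and let
$$\mathcal W=\{T: T \text{ is a tree and } T(y)\text{ has no infinite branch for some }y\in C\}.$$
Every $\bS^1_2$ subset of $C$ is a continuous preimage of $\mathcal W$. Indeed, it is the projection of a coanalytic subset of $C\times C$. The complement of that subset is represented by a tree on $2\times2\times\omega$, and we take the sections of this tree.

Other terminology is that of \cite{eng,kec}.

\section{Proof of Theorem 1.1}

{\it Construction of $Z$.}

Let $\Omega\cup\{o\}$ be the one-point compactification of the discrete space $\Omega$. The points of the compactum $V=C\oplus(\Omega\cup\{o\})$ are called {\it vertices}. For a node $v$, let $v^-$ be its immediate predecessor, with $v^-=o$ if $v$ is the root. We introduce the following {\it edges}, each with a source and a set of targets.
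$$
\begin{array}{l|c|l}
\text{edge}&\text{source}&\text{targets}\\ \hline
e_*&o&\text{none}\\
p_v\quad(v\in\Omega)&v&o,\ v^-\\
q_v\quad(v\in\Omega)&v&o\\
d_{v,y}\quad(v\in\Omega,\ y\in C\setminus[v])&v&o,\ y\\
b_y\quad(y\in C)&y&o\text{ and all nodes}
\end{array}
$$
Each edge will be a ray that starts at its source and oscillates between its targets. In a compactum, such a ray joins its source to $o$, but it needs another continuum to join its targets. The ray $e_*$ needs nothing, and its free end will select a point of $C$.

The space $E$ of edges is the topological sum of the following compact {\it blocks}: the singletons $\{e_*\}$, $\{p_v\}$, $\{q_v\}$, the sets $D_v=\{d_{v,y}:y\notin[v]\}\cong C\setminus[v]$, and $B=\{b_y:y\in C\}\cong C$.

Let $a_0(e)$ be the source of $e$. For $k\geq1$ we define $a_k(e)$ only when $e\ne e_*$. For odd $k$ put $a_k(e)=o$. For even $k\geq2$ put
$$a_k(p_v)=v^-,\quad a_k(q_v)=o,\quad a_k(d_{v,y})=y,\quad a_k(b_y)=w_k,$$
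where $w_2,w_4,\dots$ lists every node infinitely often. Each $a_k$ is continuous. We call $(e,t)\in E\times[0,\infty)$ {\it $k$-marked} if $|t-k|\le\frac14$ and $a_k(e)$ is defined.

Let $\eta:[0,\infty)\to[0,1]$ satisfy $\eta(0)=0$, $\eta(k)=2^{-k}$ for $k\geq1$ and $\eta(k+\frac12)=1$ for $k\ge0$, and be linear between these points. Let $\widehat V$ be the cone obtained from $V\times[0,1]$ by collapsing $V\times\{1\}$. Put $U=E\times(0,\infty)$ and define a continuous map $c:U\to\widehat V$ by
$$c(e,t)=\langle a_k(e),\eta(t)\rangle\quad\text{if }|t-k|\le\tfrac12\text{ and }a_k(e)\text{ is defined}.$$
For $t\geq\frac12$ let $c(e_*,t)$ be the apex of the cone.

Let $U\cup\{\infty\}$ be the one-point compactification of $U$. We topologize $Z=V\cup U$ as a subspace of the compactum $\widehat V\times(U\cup\{\infty\})$, identifying $a\in V$ with $(\langle a,0\rangle,\infty)$ and $u\in U$ with $(c(u),u)$. Both $V$ and $U$ keep their topologies, $V$ is compact, and $U$ is open and locally compact. So $Z$ is Polish and $\sigma$-compact. By the countable sum theorem $\dim Z=1$, and hence $Z$ embeds in $\mathbb R^3$.

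Put $r_e(0)=a_0(e)$ and $r_e(t)=(e,t)$ for $t>0$. Let $J_v=\{q_v\}\times(0,\infty)$ for $v\in\Omega$; these are the sets $J_n$ of the theorem. For $T\subseteq\Omega$ put
$$Z_T=Z\setminus\bigcup_{v\in T}J_v,\qquad E_T=E\setminus\{q_v:v\in T\}.$$
The following properties hold.
\begin{enumerate}
\item[(Z1)] The map $(e,t)\mapsto r_e(t)$ is continuous on $E\times[0,\infty)$.
\item[(Z2)] Every target of $e$ is the limit of a subsequence of $(r_e(k))_{k\ge1}$.
\item[(Z3)] Let $f$ map $Z_T$ into a normed space and be continuous on $V$ and on $U\cap Z_T$. If $\|f(e,t)-f(a_k(e))\|\le3\eta(t)$ at all $k$-marked points of $U\cap Z_T$, for all $k$, then $f$ is continuous.
\end{enumerate}
The first two are immediate. For (Z3), let $(e_i,t_i)\to a\in V$. Then $c(e_i,t_i)\to\langle a,0\rangle$. So for large $i$ the point $(e_i,t_i)$ is $k_i$-marked for some $k_i$, with $\eta(t_i)\to0$ and $a_{k_i}(e_i)\to a$. Hence $f(e_i,t_i)\to f(a)$.

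\begin{proposition}\label{red}
Let $T$ be a tree. Then $Z_T$ condenses onto a compactum if and only if $T\in\mathcal W$.
\end{proposition}

{\it Proof of necessity.}

Let $Y$ be the set $Z_T$ with a coarser compact metrizable topology. In this part, topological terms refer to $Y$ unless stated otherwise, and edges belong to $E_T$. For an edge $e$ put
$$L_e=\bigcap_{t>0}\overline{r_e([t,\infty))}.$$
By (C1), (Z1) and (Z2), $L_e$ is a continuum containing all targets of $e$. In particular, $o\in L_e$ for $e\neq e_*$. For a closed set $N$ let
$$E(N)=\{e: r_e([t,\infty))\subseteq N\text{ for some }t\}.$$
Clearly $L_e\subseteq N$ for $e\in E(N)$.

\begin{lemma}\label{baire}
If $N$ is closed, then $\bigcup\{L_e:e\in E(N)\}$ is nowhere dense in $N$. Consequently, there is no sequence of edges with $e_k\in E(L_{e_{k+1}})$ for all $k$. In particular, $e\notin E(L_e)$ for every $e$.
\end{lemma}

\begin{proof}
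The space $Y$ is covered by countably many compact sets, namely $V$ and the sets $D\times[1/m,m]$, where $D$ is a block. By Baire's theorem, every nonempty open subset of $N$ contains a nonempty open subset $O$ of $N$ that lies in one of them. If $O$ met $L_e$ for some $e\in E(N)$, it would contain $r_e(t)$ for arbitrarily large $t$, which is impossible.

Given a sequence as in the statement, let $N$ be the closure of $\bigcup_kL_{e_k}$. Then every $e_k$ is in $E(N)$, contrary to the first assertion.
\end{proof}

The {\it star} $\St(a)$ of a vertex $a$ is the union of the rays $r_e([0,\infty))$ with source $a$. The stars partition $Y$. The set $E_a$ of edges with source $a$ is compact and zero-dimensional.

We define the {\it fine topology} on $Y$ as the sum of the following spaces. For $a\in\Omega\cup\{o\}$ we take $\St(a)$, topologized as $E_a\times[0,\infty)$ with $E_a\times\{0\}$ collapsed to a point. We also take $\bigcup_{y\in C}\St(y)$, topologized as $B\times[0,\infty)$. The fine topology is locally compact, separable and metrizable, and its components are the stars. By (Z1), it is finer than the topology of $Y$.

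\begin{lemma}\label{fine}
Let $N$ be closed in $Y$.
\begin{enumerate}
\item[(i)] If $E_a\cap E(N)=\emptyset$, then every fine component of $N\cap\St(a)$ is compact in the fine topology.
\item[(ii)] If $N$ is a continuum and $E(N)=\emptyset$, then $N$ is a continuum in the fine topology.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Such a component $K$ is finely closed, so it suffices to bound the parameter $t$ on $K$. If $a\notin K$, then $K$ is an interval of one ray $r_e$, and it is bounded because $e\notin E(N)$. If $a\in K$, then $r_e(t)\in K$ implies $r_e([0,t])\subseteq K$. If $t$ were unbounded on $K$, compactness of $E_a$ would give a whole ray contained in $K$, contrary to the assumption.

(ii) By (i), in the fine topology $N$ is a locally compact separable metrizable space with compact components. Each component therefore has a compact open neighborhood, and $N$ is a countable disjoint union of finely compact sets. These sets are closed in $Y$, so $N$ is finely compact by (C2). Thus the two topologies agree on $N$.
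\end{proof}

The next lemma says that, with at most one exception, a vertex can be joined to $o$ only through one of its own edges.

\begin{lemma}\label{key}
Let $N$ be a continuum containing $o$ and a vertex $a\ne o$. If $E_a\cap E(N)=\emptyset$, then $L_{e_*}\subseteq\St(a)$.
\end{lemma}

\begin{proof}
Let $K$ be the fine component of $a$ in $N$. By Lemma \ref{fine}(i), $K$ is a continuum in both topologies, and $o\notin K$. By (C1) and Zorn's lemma, there is a continuum $M\subseteq N$ that is minimal among those containing $o$ and meeting $K$. Put
$$A=\overline{\{o\}\cup\textstyle\bigcup\{L_e:e\in E(M),\ e\ne e_*\}}.$$
Let $L=L_{e_*}$ if $e_*\in E(M)$, and $L=\emptyset$ otherwise. The set $A$ is a subcontinuum of $M$ containing $o$. Since $M$ is nondegenerate, Lemma \ref{baire} gives $A\cup L\ne M$. By minimality, $A\cap K=\emptyset$.

Suppose that $L\cap K=\emptyset$. By (C3), there is a continuum $K_1$ with
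$$K\subsetneq K_1\subseteq(M\cup K)\setminus(A\cup L).$$
If $e\in E(K_1)$, then $e\in E(M)$, because $r_e(t)\notin K$ for large $t$. This gives $L_e\subseteq K_1\cap(A\cup L)=\emptyset$, which is impossible. So $E(K_1)=\emptyset$, and $K_1$ is finely connected by Lemma \ref{fine}(ii). This contradicts the definition of $K$.

Hence $L=L_{e_*}$ and $L$ meets $K$. Then $L\cap A=\emptyset$, since otherwise the continuum $A\cup L$ would contradict the minimality of $M$. An edge $e\in E(L)$ would belong to $E(M)$ and, by Lemma \ref{baire}, differ from $e_*$; it would therefore satisfy $L_e\subseteq L\cap A$. So $E(L)=\emptyset$. By Lemma \ref{fine}(ii), $L$ lies in a single star, and this star is $\St(a)$.
\end{proof}

Each $L_{b_y}$ is a continuum containing $\Omega\cup\{o\}$. So there is a minimal continuum $N$ containing $\Omega\cup\{o\}$. No $b_y$ belongs to $E(N)$, for otherwise $L_{b_y}=N$ by minimality, and then $b_y\in E(L_{b_y})$. By Lemma \ref{key}, $L_{e_*}\subseteq\St(y)$ for every $y\in N\cap C$. Hence there is $y_0\in C$ such that
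$$N\cap C\subseteq\{y_0\}.$$

Suppose that $T(y_0)$ has an infinite branch. Discarding finitely many of its nodes, we get $v_0,v_1,\ldots\in T(y_0)$ with $v_{k+1}^-=v_k$ and $L_{e_*}\not\subseteq\St(v_k)$ for all $k$.

Let $M\subseteq N$ be any continuum containing $o$ and $v_k$. By Lemma \ref{key}, some edge with source $v_k$ belongs to $E(M)$. It is not $q_{v_k}$, because $v_k\in T$. It is not of the form $d_{v_k,y}$, because then $y\in N\cap C$ and $y\notin[v_k]$, whereas $y_0\in[v_k]$. Therefore $p_{v_k}\in E(M)$.

Taking $M=N$, we get $L_{p_{v_k}}\subseteq N$ for all $k$. We may then take $M=L_{p_{v_{k+1}}}$, which contains $o$ and $v_k$. This gives $p_{v_k}\in E(L_{p_{v_{k+1}}})$ for all $k$, contrary to Lemma \ref{baire}. Thus $T\in\mathcal W$.

\medskip

{\it Proof of sufficiency.}

Let $T_0=T(y_0)$ have no infinite branch. We shall construct a continuous injection $f$ of $Z_T$ into a Hilbert space with compact image.

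Partition $E_T$ into compact {\it pieces}. These are the blocks of $E_T$, except that for $y_0\notin[v]$ the block $D_v$ is divided into $\{d_{v,y_0}\}$ and the sets
$$D_{v,n}=\{d_{v,y}\in D_v: y\text{ first differs from }y_0\text{ in the $n$-th place}\},\quad n\geq1.$$
Empty pieces are omitted. The pieces other than $\{e_*\}$ and the $D_{v,n}$ are called {\it ordinary}. Choose $\varepsilon_P\in(0,1)$ for each piece $P$ so that $\sum_P\varepsilon_P<\infty$.

Let $H$ be the orthogonal sum of copies $H_0$ and $H_P$ of $\ell_2$, where $P$ runs over the pieces. Regard $V$ as a subspace of $H_0$ in such a way that $\sum_{v\in\Omega}\|v-o\|<\infty$, and $\|y-y'\|\le2^{-n}$ whenever $y,y'\in C$ agree in the first $n-1$ places. We need two elementary observations.
\begin{enumerate}
\item[(H1)] Let $M\subseteq H$ be a continuum, $P$ a piece and $\delta>0$. Any two continuous maps $P\to M$ are homotopic within the open $\delta$-neighborhood of $M$ in the linear span of $M$.
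\item[(H2)] If $K,K_0,K_1,\ldots\subseteq H$ are compact, $K_i$ lies within $\delta_i$ of $K$, and $\delta_i\to0$, then $K\cup\bigcup_iK_i$ is compact.
\end{enumerate}
For (H1), note that this neighborhood is path connected, and that each of the maps is linearly homotopic in it to a locally constant map.

\medskip

{\it Construction of $f$ on one piece.}

Let $f$ be the identity on $V$. For each piece $P$ fix a continuous injection $u_P$ of $P\times[0,\infty)$ into the unit sphere of $H_P$. On $P\times[0,\infty)$ we put
\begin{equation}\label{f}
f(r_e(t))=\gamma(e,t)+\varepsilon_P2^{-t}\eta(t)\,u_P(e,t).
\end{equation}
The continuous map $\gamma$ depends on a continuum $M_P$, which is specified below. This continuum contains all targets of the edges of $P$. It lies in the union of $V$ and the images of the rays of pieces treated earlier.

If $P=\{e_*\}$, then $M_P=\{y_0\}$. Here $\gamma$ equals $o$ for $t\le\frac14$, equals $y_0$ for $t\geq\frac34$, and is linear in between.

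If $P$ is ordinary, put $\gamma(e,t)=a_k(e)$ at $k$-marked points. On $[\frac14,\frac34]$ let $\gamma$ pass linearly from $a_0(e)$ to $a_1(e)=o$. On $P\times[k+\frac14,k+\frac34]$, for $k\geq1$, use a homotopy from $a_k$ to $a_{k+1}$ given by (H1) with $M=M_P$ and $\delta=\varepsilon_P2^{-k}$.

If $P=D_{v,n}$, then $M_P$ will also contain the image of the ray of $d=d_{v,y_0}$. Put $\gamma(e,t)=f(r_d(t))$ for $t\le n+\frac14$. On $P\times[n+\frac14,n+\frac34]$ use (H1), with $\delta=\varepsilon_P2^{-n}$, to pass from the constant map $f(r_d(n+\frac14))$ to $a_{n+1}$. Then continue as for an ordinary piece.

Let $R_P=\{f(r_e(t)):e\in P,\ t\geq0\}$. The distance from $f(r_e(t))$ to $M_P$ tends to $0$ uniformly on $P$ as $t\to\infty$. Hence $M_P\cup R_P$ is a continuum.

Suppose that the edges of $P$ have a node $v$ as their source. Then $R_P$ lies within $\delta_P$ of $M_P$, where $\delta_P=2\varepsilon_P+\|v-o\|$ if $P$ is ordinary and $\delta_P=2\varepsilon_P$ otherwise. A node is the source of at most three ordinary pieces, so $\sum\delta_P<\infty$.

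\medskip

{\it Construction of the continua $M_P$.}

1). Treat $P=\{e_*\}$ and put $A_o=M_P\cup R_P$. This continuum contains $o$ and $y_0$.

2). By induction on the length of $v$, treat one piece $P_v$ for each node $v$:
$$
\begin{array}{lll}
P_v=\{d_{v,y_0}\},&M_{P_v}=A_o,&\text{if }y_0\notin[v];\\
P_v=\{q_v\},&M_{P_v}=A_o,&\text{if }y_0\in[v]\text{ and }v\notin T;\\
P_v=\{p_v\},&M_{P_v}=A_{v^-},&\text{if }v\in T_0.
\end{array}
$$
Here $A_v=M_{P_v}\cup R_{P_v}$ is a continuum containing $o$ and $v$.

We claim that $A=A_o\cup\bigcup_{v\in\Omega}A_v$ is compact. For $v\in T_0$, let $A^v$ be the union of the $A_w$ over all $w\in T_0$ that extend or equal $v$, and let $\Delta_v$ be the sum of the $\delta_{P_w}$ over the same $w$. Then $A^v$ lies within $\Delta_v$ of $A_{v^-}$. For $u\in T_0$ we have
$$A^u=A_u\cup\bigcup\{A^v:v\in T_0,\ v^-=u\},$$
and the numbers $\Delta_v$ for these $v$ have a finite sum. Since $T_0$ has no infinite branch, well-founded induction and (H2) show that every $A^u$ is compact. In particular, $\bigcup_{v\in T_0}A_v$ is compact. For $v\notin T_0$ the set $A_v$ lies within $\delta_{P_v}$ of $A_o$, so one more application of (H2) proves the claim. Thus $A$ is a continuum containing $\Omega\cup\{o\}$.

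3). Treat the piece $B$ with $M_B=A$. The continuum $A'=A\cup R_B$ contains $V$.

4). Treat all remaining pieces with $M_P=A'$. By (H2), the set $f(Z_T)=A'\cup\bigcup_PR_P$ is compact.

\medskip

{\it The map $f$ is a condensation.}

The four steps, together with the length of $v$ in step 2, define a strict partial order ``earlier'' on the pieces. Let $e\in P$ and $t>0$. By (\ref{f}), the $H_P$-component of $f(e,t)$ is nonzero and determines $(e,t)$. Its $H_{P'}$-component is zero unless $P'=P$ or $P'$ is earlier than $P$. Since also $f(V)\subseteq H_0$, the map $f$ is injective.

Every piece other than the singletons $\{d_{v,y_0}\}$ is open in $E_T$. For $e\in D_{v,n}$ and $t\le n$ we have $\|f(e,t)-f(d_{v,y_0},t)\|\le\varepsilon_{D_{v,n}}$, and this bound tends to $0$ as $n\to\infty$. So $f$ is continuous on $U\cap Z_T$.

At a $k$-marked point we have $\|f(e,t)-a_k(e)\|\le\eta(t)$, except possibly when $e\in D_{v,n}$ and $k\le n$. In that case
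$$\|f(e,t)-a_k(e)\|\le2\eta(t)+\|a_k(e)-a_k(d_{v,y_0})\|.$$
The last term is $0$ for $k=0$, and it is at most $2^{-n}\le2^{-k}\le\eta(t)$ for $1\le k\le n$. By (Z3), $f$ is continuous. Proposition \ref{red} is proved. \qed

\medskip

{\it End of the proof of Theorem \ref{main}.}

A map into $Q$ is continuous if and only if its graph is closed. So $X\in F(\ell_2)$ condenses onto a compactum if and only if there are closed sets $Y\subseteq Q$ and $G\subseteq\ell_2\times Q$ such that
$$G\subseteq X\times Y,\qquad\forall x\in X\ \exists!y\ (x,y)\in G,\qquad\forall y\in Y\ \exists!x\ (x,y)\in G.$$
By Luzin's theorem \cite[18.11]{kec}, the points at which a Borel set has a one-point section form a coanalytic set. Hence these conditions on $(X,Y,G)$ are coanalytic, and the class in question is $\bS^1_2$.

Embed $Z$ in $ \ell_2$ as a closed set. The map $T\mapsto Z_T$ from $2^\Omega$ to $F(\ell_2)$ is Borel, since the set of $T$ for which $Z_T$ meets a given open set is open. Thus both sets in the theorem are $\bS^1_2$. By Proposition \ref{red}, $\mathcal W$ reduces to each of them. \qed

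\section{Proofs of Theorems 1.2 and 1.3}

Let $X$ be a metric space and $h:X\to Q$ a continuous injection. A {\it hole} is a set of the form $B\setminus g(X')$, where $B$ is a Borel subset of a compactum $P$, the set $X'$ is open or closed in $X$, the map $g:X'\to P$ is continuous, and $h\upharpoonright X'=\varphi\circ g$ for some Borel map $\varphi:P\to Q$. The following lemma is an abstract form of the construction in \cite{pyt,op}.

\begin{lemma}\label{fill}
Suppose that $X$ has a discrete family $\{F_n:n\ge1\}$ of closed sets such that, for every $n$ and every hole, some closed subset of $F_n$ condenses onto that hole. Then $X$ condenses onto $Q$.
\end{lemma}

\begin{proof}
Choose a discrete family of open sets $U_n\supseteq F_n$. Put $K=[0,1]\times Q$, $P=K^\omega$ and $P_n=\{z\in P:z_m=0\text{ for }m>n\}$, and identify $P_0$ with $K$. Let $N\subseteq Q$ be a copy of $\cN$, and put
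$$B_0=(\{1\}\times Q)\cup(\{0\}\times N),\qquad B_n=P_n\setminus P_{n-1}\quad(n\geq1).$$
The Borel set $Y=\bigcup_nB_n$ contains a closed copy of $\cN$, so it is not $\sigma$-compact. By Pytkeev's theorem \cite[Theorem 1]{pyt}, it condenses onto $Q$. It remains to condense $X$ onto $Y$.

Put $j(x)=(1,h(x))$, $f_0(x)=(j(x),0,0,\dots)$ and $X_0=X\setminus\bigcup_nU_n$. Then $H_0=B_0\setminus f_0(X_0)$ is a hole.

Suppose that a hole $H_{n-1}\subseteq B_{n-1}$ has been defined. Choose a closed set $T_n\subseteq F_n$ and a condensation of $T_n$ onto $H_{n-1}$. By Tietze's theorem, it extends to a continuous map $G_n:X\to P_{n-1}$ that equals $f_0$ outside $U_n$. Put $X_n=U_n\setminus T_n$, and let $\mu_n:X\to[0,1]$ be continuous and positive exactly on $X_n$. Define $f_n(x)$ by replacing the $n$-th coordinate of $G_n(x)$, which is $0$, by $\mu_n(x)j(x)$.

For $x\in X_n$ this coordinate is nonzero, and $h(x)$ is recovered from it by division. So $f_n$ maps $X_n$ injectively into $B_n$, and $H_n=B_n\setminus f_n(X_n)$ is a hole.

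Let $f=f_0$ on $X_0$ and $f=f_n$ on $U_n$. Each $f_n$ equals $f_0$ outside $U_n$ and the family $\{U_n\}$ is discrete, so $f$ is continuous. For every $n\ge0$ it maps $X_n\cup T_{n+1}$ bijectively onto $B_n$. Hence $f$ is a condensation onto $Y$.
\end{proof}

We use two known consequences of PD.
\begin{enumerate}
\item[(D1)] (Wadge's lemma) If $A,A'\subseteq C$ are projective, then $A$ is a continuous preimage of $A'$, or $A'$ is a continuous preimage of $C\setminus A$.
\item[(D2)] For $m\geq1$, every $\bD^1_{m+1}$ subset of a Polish space is a one-to-one continuous image of a $\bP^1_m$ subset of $C$.
\end{enumerate}
For odd $m$, (D2) follows from the uniformization theorem for $\bP^1_m$ \cite[Section 6C]{mos}. For even $m$ it is a theorem of Moschovakis \cite[6E.14]{mos}. The domain can be taken inside $C$ because every Polish space is a one-to-one continuous image of a $G_\delta$ subset of $C$.

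The next lemma is a form of Harrington's argument for making Wadge reductions injective (see \cite{ste}).

\begin{lemma}[PD]\label{emb}
If $X\subseteq Q$ is projective and $X\notin\bS^1_m$, then every $\bP^1_m$ set $A\subseteq C$ is homeomorphic to a closed subset of $X$.
\end{lemma}

\begin{proof}
Let $A^*\subseteq\{0,1,2,3\}^\omega$ consist of the sequences that are eventually $2$, and of those that become an element of $A$ when all terms $2$ and $3$ are deleted. Then $A^*\in\bP^1_m$. Let $\pi:C\to Q$ be a continuous surjection. Since $\pi^{-1}(X)\notin\bS^1_m$, (D1) gives a continuous map $\theta:\{0,1,2,3\}^\omega\to Q$ with $\theta^{-1}(X)=A^*$.

For each finite word $\sigma$ we have $\theta(\sigma22\dots)\in X$ and $\theta(\sigma33\dots)\notin X$. So for some $k=k(\sigma)$ the cylinders of $\sigma2^k$ and $\sigma3^k$ have disjoint images. Define words $\sigma_s$ for $s\in2^{<\omega}$ by
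$$\sigma_\emptyset=\emptyset,\qquad\sigma_{s0}=\sigma_s2^{k(\sigma_s)}0,\qquad\sigma_{s1}=\sigma_s3^{k(\sigma_s)}1.$$
Then $y\mapsto\theta(\bigcup_n\sigma_{y\upharpoonright n})$ is an embedding of $C$ in $Q$, and the preimage of $X$ under it is $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
Let $X\subseteq Q$. The implication (a)$\Rightarrow$(b) is trivial. Since $X$ is uncountable, (b)$\Rightarrow$(c) follows from the Borel isomorphism theorem.

(c)$\Rightarrow$(d). Extend the bijection to a Borel map $\beta:Q\to\mathbb R$. Then
$$Q\setminus X=\{z:\exists x\in X\ (x\ne z\text{ and }\beta(x)=\beta(z))\}.$$
So $X\in\bS^1_n$ implies $X\in\bP^1_n$.

(d)$\Rightarrow$(a). By Pytkeev's theorem we may assume that $X$ is not Borel. Take $m\geq1$ with $X\in\bD^1_{m+1}\setminus\bD^1_m$. By (d), $X\notin\bS^1_m$. Let $A\subseteq C\times C$ be a universal $\bP^1_m$ set. Applying Lemma \ref{emb} to a copy of $A\times\omega$ in $C$, we obtain a discrete family of closed sets $F_n\subseteq X$, each of which contains a closed copy of every $\bP^1_m$ subset of $C$.

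Let $h$ be the inclusion of $X$ in $Q$, and consider a hole $B\setminus g(X')$. Extend $g$ to a Borel map $\tilde g:Q\to P$. Then
$$g(X')=\{z\in P:\varphi(z)\in X'\text{ and }\tilde g(\varphi(z))=z\}.$$
So every hole is $\bD^1_{m+1}$. By (D2), Lemma \ref{fill} applies.
\end{proof}

The hypothesis PD cannot simply be omitted. If $\omega_1^L=\omega_1<\mathfrak c$, there is a coanalytic set of cardinality $\aleph_1$. It is not $\sigma$-compact, and it satisfies (d) but not (c).

\begin{proof}[Proof of Theorem \ref{stable}]
The space $X$ is uncountable, so only (c)$\Rightarrow$(a) needs proof. Since $\cN\cong\cN\times\omega$, the space $X$ has a discrete family of closed sets $F_n$, each of which condenses onto $X\times\cN$.

Every Borel subset of a metric space is the preimage of a Borel subset of $Q$ under a continuous map, because such preimages form a $\sigma$-algebra containing the open sets. Let $\beta:X\to\mathbb R$ be a Borel bijection. Applying this remark to the preimages of the rational intervals, we can write $\beta=\beta'\circ h$, where $h:X\to Q$ is continuous and $\beta':Q\to\mathbb R$ is Borel. The map $h$ is injective.

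Consider a hole $B\setminus g(X')$ and the Borel subset
$$A=\{(x,z)\in X\times B:\beta(x)=\beta'(\varphi(z))\}\setminus\{(x,g(x)):x\in X'\}$$
of $X\times P$. For each $z\in B$ exactly one $x$ satisfies $\beta(x)=\beta'(\varphi(z))$, and if $z=g(x')$, then this $x$ is $x'$. So the projection to $P$ condenses $A$ onto the hole.

Write $A=u^{-1}(A')$, where $u:X\times P\to Q$ is continuous and $A'$ is Borel. By \cite[13.7]{kec}, there is a condensation $(\psi_1,\psi_2)$ of a closed set $D\subseteq\cN$ onto $P\times A'$. The map $(x,w)\mapsto(x,\psi_1(w))$ condenses the closed set
$$\{(x,w)\in X\times D:u(x,\psi_1(w))=\psi_2(w)\}$$
onto $A$. Hence each $F_n$ has a closed subset that condenses onto the hole, and Lemma \ref{fill} applies.
\end{proof}

An infinite-dimensional Banach space $X$ is homeomorphic to a Hilbert space \cite{tor}, and hence to $X\times\ell_2$. Since $\ell_2$ contains a closed copy of $\cN$, we get the following.

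\begin{corollary}
An infinite-dimensional Banach space, of any weight, condenses onto a compactum if and only if it admits a Borel measurable bijection onto $\mathbb R$. In that case it condenses onto the Hilbert cube.
\end{corollary}

The phenomenon of Theorem \ref{main} does not occur for homogeneous or for zero-dimensional spaces. In these two classes Banach's Problem can be answered for all projective spaces.

\begin{corollary}[PD]
Let $X$ be a homogeneous projective separable metric space, for example a projective normed space. Then $X$ condenses onto a compactum if and only if either $X$ is locally compact, or $X$ is not $\sigma$-compact and belongs to no class $\bS^1_n\setminus\bP^1_n$.
\end{corollary}

\begin{proof}
Let $f$ condense a $\sigma$-compact space $X\neq\emptyset$ onto a compactum. By Baire's theorem, $f(K)$ has nonempty interior for some compact $K\subseteq X$. Then $K$ has nonempty interior in $X$, so $X$ is locally compact by homogeneity. The rest follows from Parhomenko's theorem and Theorem \ref{proj}.
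\end{proof}

\begin{corollary}[PD]
A zero-dimensional projective separable metric space condenses onto a compactum if and only if its copies in $C$ belong to none of the classes
$$\bS^0_2\setminus\bP^0_2,\quad\bS^1_1\setminus\bP^1_1,\quad\bS^1_2\setminus\bP^1_2,\quad\dots$$
\end{corollary}

\begin{proof}
By Theorem \ref{proj}, it suffices to show that a $\sigma$-compact set $X\subseteq C$ condenses onto a compactum exactly when it is a $G_\delta$ set. This is probably folklore, and we include the argument.

Extend a condensation of $X$ onto a compactum $Y$ to a continuous map $f:G\to Y$, where $G\supseteq X$ is a $G_\delta$ set. Write $X=\bigcup_nK_n$ with $K_n$ compact, and let $\rho$ be a metric on $C$. Then $G\setminus X$ is the union of the relatively closed sets
$$\{z\in G:\exists x\in K_n\ (\rho(x,z)\geq1/k\text{ and }f(x)=f(z))\}.$$
So $X$ is a $G_\delta$ set.

Conversely, let $X$ be $\sigma$-compact and $G_\delta$. Call a space {\it good} if it condenses onto a compactum. By Parhomenko's theorem, countable sums of good spaces are good. Hence there is a largest open set $W\subseteq X$ all of whose open subsets are good. Suppose that $W\ne X$. By Baire's theorem, there is a clopen set $O\subseteq C$ such that $O\cap(X\setminus W)$ is nonempty and compact. We show that $X'=X\cap O'$ is good for every clopen $O'\subseteq O$. This gives $X\cap O\subseteq W$, a contradiction.

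We may assume that the compact set $K=X'\setminus W$ is nonempty. Let $O_i$ be the maximal cylinders disjoint from $K$, and choose $k_i\in K$ in the cylinder immediately preceding $O_i$. Take disjoint Hilbert cubes $Q_i\subseteq Q\setminus\{0\}$ converging to $0$. Condense each set $X'\cap O_i\subseteq W$ onto a compact subset of $\{k_i\}\times Q_i$, and send $k\in K$ to $(k,0)$. Since the diameters of the sets $O_i\cup\{k_i\}$ tend to $0$, this is a condensation of $X'$ onto a compact subset of $C\times Q$.
\end{proof}

\end{document}
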